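# The Exact Speed-Up of Control Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much time a higher-order program can gain by resuming captured continuations. The setting is a call-by-value language with general references and effect handlers, whose programs take pure higher-order functions as inputs. A program is *k-shot* if it resumes each continuation at most k times. For all j < k ≤ ∞ and every simple input type, we find the worst-case cost of replacing a k-shot program by a j-shot one. The cost is linear if j ≥ 2 or the type has order at most 1, and exactly quadratic in every other case. Thus backtracking can be quadratically faster than coroutines, and coroutines quadratically faster than exceptions, yet backtracking is never more than quadratically faster than exceptions. We also show that the n·2ⁿ lower bound of Hillerström, Lindley and Longley for generic count survives general references.

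**Keywords.** Control operators, effect handlers, one-shot continuations, higher-order complexity.

## 1 Introduction

Languages that compute the same functions need not compute them equally fast. On first-order inputs, control operators give no asymptotic advantage, since an interpreter can keep the control stack as data. This argument breaks down when the input is itself a higher-order function, because its code is not available to the interpreter.

Consider an input P of type (Nat → Nat) → Nat. Whenever P calls its argument, an unfinished computation of P lies on the stack. The program that supplied the argument may be allowed to *discard* that computation, to *suspend* it, or to *copy* it. These are the powers of exceptions, coroutines and backtracking. In terms of effect handlers [10], they amount to resuming a captured continuation never, at most once, or repeatedly. This paper computes what each power is worth.

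**Generic Count.** Hillerström, Lindley and Longley [4] asked which running times are achievable in one higher-order language but not in another, and gave the first separation for control operators. Their problem is to count the Boolean vectors of length n that satisfy a given predicate. On suitable predicates, multi-shot handlers do this in O(2ⁿ) steps, whereas a pure language needs Ω(n·2ⁿ). They extended the lower bound to mutable state [4], and later to affine handlers [5], which encode exceptions, local state and one-shot continuations.

To our knowledge this is the strongest separation published. It leaves three questions open.

1. The gap is only logarithmic in the running time. How large can it be?
2. Does it survive general references, that is, dynamically allocated cells holding arbitrary functions and continuations?
3. Generic count does not distinguish one-shot control from no control. Does one-shot control ever give an asymptotic gain over references and exceptions?

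**Copying, Suspending and Replaying.** The answers come from following the stack frames that belong to the input. In a one-shot run these frames move but are never duplicated. Reaching m different leaves of the input's decision tree therefore takes m separate descents from the root, which is quadratic on a comb.

With exceptions only, the frames cannot even change their order. A dialogue between two calls of the input then forces linearly many restarts, and the cost is again quadratic.

In the other direction, a lost frame of a pure input can be rebuilt by replaying its history. This shows that no larger gap is possible.

**Contributions.** In a language with references at all types, we prove:

1. a lower bound of n·2ⁿ for one-shot generic count (Thm. 7);
2. two quadratic separations:
   - (a) two-shot from one-shot control (Thm. 8);
   - (b) one-shot control from exceptions (Thm. 9);
3. two simulations of unrestricted control:
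   - (a) by two-shot control, with linear overhead (Thm. 10);
   - (b) by exceptions, with quadratic overhead, at every simple type (Thm. 11).

Together these give the complete classification (Thm. 12).

**Structure of the Paper.** Sec. 2 presents the calculus and its cost model. Sec. 3 separates the steps of a program from those of its input. Sec. 4 proves the lower bounds, Sec. 5 states the simulations, and Sec. 6 derives the classification. Sec. 7 concludes and discusses related work. The proofs of the simulations are in the Appendix.

## 2 The Calculus

**Syntax.** We use the fine-grain call-by-value calculus of [4], extended with recursive types and references. Types are generated from Nat and Unit by ×, +, →, Ref and recursion. We put Bool = Unit + Unit.

```
Values        V,W ::= x | n | ⟨⟩ | ⟨V,W⟩ | inl V | inr V | fold V | rec f x.M
Computations  M,N ::= return V | let x ← M in N | V W | e
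                    | ref V | !V | V := W | do op V | handle M with H
Handlers      H   ::= { val x ↦ N_val } ∪ { op p r ↦ N_op | op ∈ Σ }
```

Here e ranges over the eliminations of pairs, sums and `fold`, and over addition, subtraction and equality of numbers. Each program has its own finite signature Σ of operations op : A → B. Typing is standard and does not track effects. In a handler with result type D, the clause for op : A → B binds p : A and r : B → D.

We write λx.M when f is unused, and use the usual sugar for sequencing, conditionals, lists and curried application. Ω is a divergent computation of any type, and omitted handler clauses have body Ω. A term is *pure* if it contains no `ref`, `!`, `:=`, `do` or `handle`.

**Semantics.** A configuration consists of a computation, a stack κ and a store s. A *frame* is a let-frame (x.N) or a handler H, and σ ranges over lists of let-frames. At run time, values also include locations and *resumption names* ρ. The store maps locations to values and names to stack segments. Leaving the store implicit, the main transitions are:

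```
⟨let x ← M in N | κ⟩   → ⟨M | (x.N)·κ⟩
⟨return V | (x.N)·κ⟩   → ⟨N[V/x] | κ⟩
⟨(rec f x.M) V | κ⟩    → ⟨M[(rec f x.M)/f, V/x] | κ⟩
⟨handle M with H | κ⟩  → ⟨M | H·κ⟩
⟨return V | H·κ⟩       → ⟨N_val[V/x] | κ⟩
⟨do op V | σ·H·κ⟩      → ⟨N_op[V/p, ρ/r] | κ⟩     ρ fresh, s(ρ) := σ·H
⟨ρ V | κ⟩              → ⟨return V | s(ρ)·κ⟩
```

The last rule *invokes* ρ. Eliminations, arithmetic and store operations take one transition each and leave the stack unchanged. Time is the number of transitions. This is the cost model of [4], presented with substitutions in place of environments.

**Programs and Inputs.** The *ground types* are Nat and Bool. An *interface type* is built from ground types by →, and it is *simple* if Bool does not occur in it. Ground types have order 0, and ord(A → B) = max(ord(A) + 1, ord(B)).

**Definition 1.** Let A be an interface type. A *program on A* is a closed value K : A → Nat. An *input* is a closed pure value P : A. Neither contains locations or names.

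- The *run* of K on P starts from ⟨K P | ε⟩ with the empty store. If it reaches ⟨return n | ε⟩, we write K(P) = n and let T(K,P) be its length.
- Two programs are *equivalent* if they define the same partial function on inputs.
- For k ∈ ℕ ∪ {∞}, a run is *k-shot* if it invokes each name at most k times. A program is *k-shot* if all its runs are.

A 0-shot program uses its handlers as exception handlers. The use of references is unrestricted for every k.

## 3 Separating a Program from Its Input

We refine the machine so that it records where control passes between K and P. The boundaries are in the style of multi-language semantics [8].

**Boxes.** *Outer* terms are terms of the full calculus, and *inner* terms are pure terms. Each kind may contain opaque closed values of interface function type, called *boxes*:

- an outer term may contain ⌊F⌋, where F is an inner value;
- an inner term may contain ⌈V⌉, where V is an outer value that is not itself a box.

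The outer stack may also contain frames ⌊σ⌋, where σ is a possibly empty list of inner let-frames. The rule for `do` treats ⌊σ⌋ as a let-frame.

Values cross the boundary by two conversions, ↓ and ↑. Both are the identity on ground values. On functions they are

  ⌊F⌋↓ = F,  V↓ = ⌈V⌉ if V is not a box,  F↑ = ⌊F⌋.

**Visits.** The *split run* of K on P starts from ⟨K P↑ | ε⟩. It uses the transitions of Sec. 2, now called *ordinary*, and two new ones, called *visits*:

- a *call*, from ⟨⌊F⌋ V | κ⟩, runs the inner configuration ⟨F V↓ | ε⟩;
- an *answer*, from ⟨return V | ⌊σ⌋·κ⟩, runs the inner configuration ⟨return V↓ | σ⟩.

By type safety, the inner run diverges or ends in one of two ways:

- at a *callback* ⟨⌈W⌉ G | σ′⟩, and then the visit leads to ⟨W G↑ | ⌊σ′⌋·κ⟩;
- at an *exit* ⟨return G | ε⟩, and then the visit leads to ⟨return G↑ | κ⟩.

By induction on the run, the type of every converted value is a subterm of A.

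The *weight* of a visit is the number of its inner transitions, plus one if it ends in a callback. A visit of weight zero is *idle*. The idle visits are exactly the answers to frames ⌊ε⌋, which arise from tail calls.

**Lemma 2 (Erasure).** The run of K on P halts with n if and only if the split run does, and the two runs invoke the same names equally often. If they halt, then T(K,P) is the number of ordinary transitions plus the number of inner transitions. Moreover, the total weight of all visits is at most T(K,P).

*Proof.* Remove all box brackets and replace each frame ⌊σ⌋ by the list σ. An ordinary transition becomes the same transition of the original machine. A visit becomes the sequence of its inner transitions, performed on top of κ. Final configurations remain final, and unhandled operations remain unhandled.

After a callback, W is an abstraction or a name, so the next transition is ordinary. An idle visit shortens the stack. Hence only finitely many consecutive transitions can erase to nothing, and an infinite split run erases to an infinite run. So does a split run with a divergent visit. Determinism now gives the equivalence and the count.

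For the last claim, charge the extra unit of each callback to the ordinary transition that follows it. ∎

**Histories.** The *parent* of an answer is the visit that created the frame it consumes. The *history* of a visit consists of that visit and its ancestors. It begins with a call, and all its members except possibly the last end in callbacks. The history of a frame ⌊σ⌋ is that of the visit which created it. An *activation* consists of a call and all its descendants.

**Lemma 3 (Linearity).**

1. In a 1-shot run, every visit has at most one child. Thus every activation is a chain.
2. In a 0-shot run, there are no four visits v₁, v₂, v₃, v₄, occurring in this order, with v₁, v₃ in one activation and v₂, v₄ in another.

*Proof.* (1) Disregard the store entries of names already invoked, since they will not be used again. A frame then occurs in at most one place: on the stack or in one entry. Capture and invocation move it, and an answer destroys it. So it is consumed at most once.

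(2) Call the two activations a and b. No name is invoked, so a frame that leaves the stack never returns. Since a and b both have later visits, both have a frame on the stack just after v₂, and that of b is on top.

Each further visit of b either replaces its frame in the same position or ends b. Hence, before the next visit of a, the frame of b must leave the stack without replacement. After that, b has no more visits. But the next visit of a is no later than v₃, and so precedes v₄. ∎

**Decision Trees.** Let G be a ground type. A *tree* is a partial map τ from finite sequences of values of type G to labels. A label is a query ?i, with i ∈ ℕ, or a result !a, with a of type G. Nodes labelled by results are *leaves*.

An input P : (Nat → G) → G has a tree τ_P. Run ⟨P q | ε⟩ with q a free variable. If this reaches ⟨q i | σ⟩, label the root ?i and record σ. If it reaches ⟨return a | ε⟩, label the root !a. Given a query node u with recorded frames σ_u, label its child ua in the same way, starting from ⟨return a | σ_u⟩.

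The *run of K against a tree τ* uses a constant **p** and frames [u,V]. It starts from ⟨K **p** | ε⟩ and has the ordinary transitions together with the following visits. The configuration ⟨**p** V | κ⟩ visits the root, and ⟨return a | [u,V]·κ⟩ visits ua. A visit of the node w leads to

  ⟨V i | [w,V]·κ⟩ if τ(w) = ?i,  ⟨return b | κ⟩ if τ(w) = !b.

The run stops if τ(w) is undefined.

**Lemma 4 (Locality).** The split run of K on P is the run of K against τ_P. The runs against two trees coincide until the first visit of a node on which the trees differ.

*Proof.* Read **p** as ⌊P⌋ and [u,V] as ⌊σ_u[⌈V⌉/q]⌋. Only ground values leave the inner machine, so ⌊P⌋ is the only box of its kind. Since ⌈V⌉ is opaque, each inner run is a substitution instance of the one defining τ_P. For the second claim, note that a transition consults the tree only at the node it visits. ∎

## 4 Two Separation Results

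**Copying versus Suspending.** The next lemma is the leaf-flipping argument of [4, 5]. Through Lem. 3 and 4, it becomes independent of what the store contains.

**Lemma 5.** Suppose that K halts on P : (Nat → G) → G with a 1-shot run. Let L₁, …, L_t be disjoint sets of leaves of τ_P. Suppose that for each j there is an input P_j whose tree agrees with τ_P outside L_j, and such that K(P_j) ≠ K(P). Then

  T(K,P) ≥ Σ_j min { |u| : u ∈ L_j }.

*Proof.* By Lem. 2 and 4, the run on P visits some u_j ∈ L_j, since otherwise K(P_j) = K(P). A visit of a leaf has no child, so by Lem. 3(1) these t visits belong to distinct activations. The history of the j-th contains |u_j| callbacks, one for each proper prefix of u_j. Each has weight at least one, and Lem. 2 gives the bound. ∎

**Definition 6** ([4]). An input P : (Nat → Bool) → Bool is *n-standard* if τ_P is a complete binary tree of depth n in which every branch queries each of 0, …, n−1 exactly once. Its *count* is the number of leaves labelled !true.

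**Theorem 7 (Generic Count).** Let K be a 1-shot program that returns the count of every n-standard input. Then T(K,P) ≥ n·2ⁿ for every n-standard P.

*Proof.* For each leaf u, write out τ_P as nested conditionals, with the result at u negated. This is an n-standard input whose count differs from that of P. Apply Lem. 5 to the 2ⁿ singleton sets of leaves. ∎

A much larger gap appears on unbalanced trees. Let Φ = (Nat → Nat) → Nat. The following is a variant of the counting program of [4], with Ask : Unit → Nat.

```
Sum = λp. handle p (λi. do Ask ⟨⟩) with
          { val y ↦ return y ;
            Ask _ r ↦ let x ← r 1 in let y ← r 0 in x + y }
```

The frames of a clause body always lie below the handler, so they are never captured. Hence Sum is 2-shot. For b ∈ {0,1}^m, define the *comb* C_b = λq.c₀ by

```
c_j = let a ← q j in if a = 0 then c_{j+1} else return b_j     (0 ≤ j < m)
c_m = return 0
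```

**Theorem 8 (Separation I).** We have Sum(C_b) = Σ_j b_j and T(Sum,C_b) = O(m). If K is a 1-shot program equivalent to Sum, then T(K, C_{0…0}) ≥ m(m+1)/2.

*Proof.* At query j, the invocation r 1 returns b_j in constant time, and r 0 reaches the next query or the last leaf in constant time. The m pending additions are each performed once.

For the lower bound, let L_j = {0^j a : a ≠ 0} for 0 ≤ j < m. Let P_j be the comb whose only nonzero bit is b_j. The leaves in L_j have depth j+1, so Lem. 5 applies and gives the stated sum. ∎

**Suspending versus Discarding.** The next program runs two calls of its input as coroutines. It hands each query of one call to the other as an answer. It uses Yield : Nat → Nat and the recursive type Step with constructors Done(Nat) and Paused(Nat × (Nat → Step)).

```
start p     = handle p (λx. do Yield x) with
              { val y ↦ return Done(y) ; Yield x r ↦ return Paused(x,r) }

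loop r r′ a = case r a of Done(y)      ↦ return y
                        | Paused(x,r″) ↦ loop r′ r″ x

Relay = λp. case start p of Done(y) ↦ return y | Paused(_,r)  ↦
            case start p of Done(y) ↦ return y | Paused(_,r′) ↦ loop r r′ 1
```

Each name is passed on linearly, so Relay is 1-shot.

Let s₀ = 1, and let s = (s₁, …, s_m) consist of distinct numbers greater than 1, the *secrets*. Define an input D_s : Φ by

```
D_s     = λq. let a ← q 0 in
          if a = s₀ then d₁ else if a = s₁ then d₂ else return 0
d_i     = let a ← q s_i in if a = s_{i+1} then d_{i+2} else return 0   (1 ≤ i < m)
d_m     = return s_m
d_{m+1} = return 0
```

Put u₁ = (s₀), u₂ = (s₁) and u_{i+2} = u_i s_{i+1}. In the tree of D_s, the root is labelled ?0, the node u_i is labelled ?s_i for i < m, and u_m is labelled !s_m. Every other child of a query node is labelled !0.

Thus a visit of u_i supplies s_{i−1} and reveals s_i. Note that |u_i| = ⌈i/2⌉, and that u_i and u_{i+1} lie below different children of the root.

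We use the following theorem of Davenport and Schinzel [2]. *A sequence over t symbols, with no two adjacent entries equal and no subsequence a, b, a, b with a ≠ b, has length at most 2t−1.*

**Theorem 9 (Separation II).** We have Relay(D_s) = s_m and T(Relay,D_s) = O(m). Let K be a 0-shot program equivalent to Relay, and let m be a positive multiple of 4. Then there are secrets s_i ≤ m²+m+2 such that T(K,D_s) ≥ m²/16.

*Proof.* After its two calls, Relay visits u₁, …, u_m in turn, at constant cost each. We prove the lower bound in three stages.

*Stage 1: choosing the secrets.* Suppose that s₁, …, s_{i−1} have been chosen. They determine the nodes u₁, …, u_i. Define a tree τ_i as follows:

- the root is labelled ?0;
- u_l is labelled ?s_l for l < i;
- u_i has no label;
- every other child of a query node is labelled !0.

Let E_i contain the first m² values supplied as answers in the run of K against τ_i, together with the result of that run if it halts. Choose the least s_i outside E_i ∪ {0, s₀, …, s_{i−1}}. At most m²+m+2 numbers are excluded, which gives the stated bound on s_i.

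*Stage 2: the secrets are revealed in order.* If T(K,D_s) ≥ m², we are done. Otherwise, by Lem. 2 and 3(1), the run on D_s has fewer than m² answers.

Let i < m. By Lem. 4, this run coincides with the run against τ_i until the first visit of u_i or u_{i+1}. A visit of u_{i+1} supplies the answer s_i, which is not in E_i. So u_{i+1} cannot be visited before u_i.

Also, u_m is visited. Otherwise the run would coincide with the run against τ_m, and its result would belong to E_m. That result is s_m ∉ E_m.

Hence all the u_i are visited, and their first visits occur in the order u₁, …, u_m.

*Stage 3: counting activations.* Let a_i be the activation containing the first visit of u_i. An activation is a chain, so it follows one branch of the tree. Therefore a_i ≠ a_{i+1}. By Lem. 3(2), the sequence a₁, …, a_m has no subsequence a, b, a, b with a ≠ b.

Write m = 4h. By the theorem of Davenport and Schinzel, the entries a_{2h+1}, …, a_{4h} include at least h distinct activations. Each of them visits a node of depth greater than h, and so contains at least h callbacks. By Lem. 2, T(K,D_s) ≥ h². ∎

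Both separations count only callbacks. They therefore hold in any cost model that charges for these, and they do not rely on large numbers.

## 5 Two Simulation Results

Two invocations per name are as good as any number. One invocation can be spent on capturing the same continuation again under a fresh name.

**Theorem 10 (Renewal).** For every program K there are an equivalent 2-shot program K′ and a constant c such that T(K′,P) ≤ c·T(K,P) whenever K halts on P.

*Proof.* See App. A. ∎

Without any invocations, we interpret the outer machine and rebuild the inner frames when they are needed. The replay technique is that of Koppel, Scherer and Solar-Lezama [7]. Here it is applied only to the input, so the effects of K are never repeated.

**Theorem 11 (Replay).** For every program K on an interface type A there are an equivalent 0-shot program K′ and a constant c such that T(K′,P) ≤ c·T(K,P)² whenever K halts on P. If ord(A) ≤ 1, then T(K′,P) ≤ c·T(K,P).

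*Proof.* See App. B. ∎

## 6 The Classification Result

**Theorem 12 (Exact Speed-Up).** Let A be a simple type and let 0 ≤ j < k ≤ ∞.

1. If j ≥ 2 or ord(A) ≤ 1, then every k-shot program on A has an equivalent j-shot program with linear overhead.
2. Otherwise, every k-shot program on A has an equivalent j-shot program with quadratic overhead, and this is optimal. There is a k-shot program K on A such that, for every equivalent j-shot program K′, there are inputs P_m, for infinitely many m, with

  T(K,P_m) = O(m) and T(K′,P_m) = Ω(m²).

*Proof.* The upper bounds are Thm. 10 and 11. It remains to transfer Thm. 8 and 9 from Φ to any simple type A of order at least 2.

Write A = A₁ → ⋯ → A_t → Nat. Some A_h has the form B₁ → ⋯ → B_l → Nat with l ≥ 1. For a simple type B, define a constant function n_B and a computation get_B by

```
n_Nat   = n                    get_Nat(V)   = return V
n_{B→C} = λx. return n_C       get_{B→C}(V) = let y ← V 0_B in get_C(y)
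```

Then get_B(n_B) returns n in constant time. For P : Φ and Q : A, put

```
emb(P) = λx₁…λx_t. P (λi. x_h i_{B₁} 0_{B₂} … 0_{B_l})
ret(Q) = λq. Q 0_{A₁} … (λy₁…λy_l. let i ← get_{B₁}(y₁) in q i) … 0_{A_t}
```

where the displayed abstraction is the h-th argument of Q. The input ret(emb(P)) has the same tree as P, and needs only a constant number of additional inner transitions per visit.

Let K₀ be Relay if j = 0 and Sum if j = 1. Then K = λx. K₀ ret(x) is k-shot. By Lem. 2 and 4, K(emb(P)) = K₀(P). Also T(K,emb(P)) = O(m) on the inputs of Thm. 9 and 8 respectively.

Suppose that K′ is j-shot and equivalent to K. Then λp. K′ emb(p) is j-shot and equivalent to K₀. On P it takes exactly one more transition than K′ takes on emb(P). Now apply Thm. 9 or Thm. 8. ∎

For simple types of order at least 2, the worst-case time needed to simulate T steps is therefore:

| Simulated program | by 0-shot | by 1-shot | by 2-shot |
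|---|---|---|---|
| 1-shot | Θ(T²) | O(T) | O(T) |
| k-shot, 2 ≤ k ≤ ∞ | Θ(T²) | Θ(T²) | O(T) |

## 7 Conclusion

In the presence of general references, bounding the number of resumptions yields exactly three levels of efficiency: discarding, suspending and copying. Any two levels are separated by a quadratic gap, and by no more. In particular, the two adjacent gaps do not compound. This answers the three questions of Sec. 1.

The closest work is [4, 5]. The cost model, the decision trees, the counting handler and the leaf-flipping argument come from there. We add general references, a polynomial gap in place of a logarithmic one, the separation of one-shot control from exceptions, and matching upper bounds at all simple types.

Koppel, Scherer and Solar-Lezama [7] implement delimited control by replay, using exceptions and state. Thm. 8 and 9 show that the quadratic worst case of replay is unavoidable for black-box inputs. Filinski [3] obtains multi-shot delimited control from call/cc and a higher-order cell, so undelimited multi-shot continuations could not be added to our weaker languages. Kobayashi and Kameyama [6] compare one-shot operators with coroutines in terms of expressive power. Pippenger [9] and Bird, Jones and de Moor [1] prove logarithmic separations for mutation and laziness.

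Our results concern pure inputs and measure time only. Replay is unsound for inputs with private persistent state, and we make no claim about them. It would also be interesting to find the corresponding classification for space.

## A Appendix: Renewal

*Proof of Thm. 10.* For each operation op : A → B of K, change its type to A → B + Unit and add an operation op′ : Unit → B + Unit. Add also Back : Unit → Unit.

For each op and each result type D of a handler in K, the program K′ first allocates a register g of type Ref((B + Unit) → D), with initial value λx.Ω. It then runs the translation K° of K, defined below, on its input.

The translation changes only operations and handlers. In particular, it is the identity on pure terms. An operation `do op V` becomes

```
let z ← do op V° in wait z

wait = rec w z. case z of inl a ↦ return a
                        | inr _ ↦ let z ← do op′ ⟨⟩ in w z
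```

A clause op p r ↦ N, in a handler with result type D, becomes the following two clauses, where g is the register for op and D.

```
op  p r₀ ↦ let c ← ref r₀ in N°[R_c/r]
op′ _ r₂ ↦ g := r₂ ; do Back ⟨⟩ ; Ω

R_c = λa. let r₁ ← !c in
          (handle r₁ (inr ⟨⟩) with { Back _ _ ↦ return ⟨⟩ }) ;
          let r₂ ← !g in c := r₂ ;
          r₁ (inl a)
```

We maintain the following invariant. Each name ρ of the original run is represented by a value R_c. The cell c holds a name that has never been invoked and whose segment is (z. wait z)·s(ρ)°. The rest of the configuration is the translation of the original one.

An original capture establishes the invariant for its new name in constantly many transitions. Consider an original invocation ⟨ρ V | κ⟩, with s(ρ) = σ·H. The call R_c V° proceeds as follows.

1. It invokes r₁ with inr ⟨⟩. Then `wait` pushes the frame (z. wait z) again and performs op′.
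2. The innermost handler is H°. It captures (z. wait z)·σ°·H° under a fresh name r₂ and stores r₂ in g.
3. The operation Back reaches the small handler installed by R_c, which discards its continuation. The name r₂ is stored in c, restoring the invariant.
4. The name r₁ is invoked with inl V° in tail position. This leads to ⟨return V° | σ°·H°·κ°⟩.

These steps take constantly many transitions and execute no code of K or P. The name r₁ is invoked exactly twice and is then no longer accessible through c. Names captured by Back are never invoked.

Every other transition is simulated by itself, and an unhandled operation remains unhandled. Thus K′ is 2-shot and equivalent to K, with linear overhead. ∎

## B Appendix: Replay

A *block* is a maximal handler-free list of consecutive frames, on the stack or in a store entry.

**Lemma 13.** At every point of a split run, the frames of the form ⌊σ⌋ in any one block have pairwise disjoint histories.

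*Proof.* Blocks are never concatenated. A capture removes the top block together with its handler. An invocation puts a block on the stack with a handler beneath it. A handler is otherwise removed only when the block above it is empty.

So a block changes only by pushing or popping a frame at its top. The history of a newly pushed frame ⌊σ⌋ is either a single new call, or the history of the frame just popped from that block extended by a new answer. Both cases preserve disjointness. ∎

*Proof of Thm. 11.* The program K′ simulates the split run of K. All constants below depend only on K and A.

**Ordinary transitions.** K′ contains an environment machine for the outer terms. An outer computation is represented by one of the finitely many subterms of K together with an environment of bounded size. There are two further forms, for the application and the return that follow a visit.

Values and frames are data of recursive types. Locations are references to such data. The stack is an immutable list of blocks and handlers, and a resumption is the corresponding block and handler.

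Capturing or invoking a resumption is then a constant number of list operations, however often that resumption is used. Every ordinary transition takes O(1) transitions of K′, and none of them uses a control operator. If the simulated machine is stuck, K′ diverges.

**Boxes.** Inner terms are executed directly. An inner value is represented by the actual value obtained by replacing each box ⌈V⌉ with a *proxy* for a datum d representing V:

```
proxy_d = λy. case !pending of
                a :: rest ↦ pending := rest ; return (untag a)
              | []        ↦ do Stop ⟨d, tag y⟩ ; Ω
```

Here `pending` is a global reference and Stop is the only operation of K′. The functions `tag` and `untag` are the injections and partial projections for the finite sum of the subterms of A.

A box ⌊F⌋ is represented by the tagged representative of F. In particular, ⌊P⌋ is represented by P itself, tagged. Both conversions ↑ and ↓ take constant time.

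**Visits.** A frame ⌊σ⌋ is represented by the *log* of its history. The log contains the representatives of the function and argument of the initial call, and of the values supplied by the later answers, most recent first.

To perform a visit v, the program K′ first creates a new log if v is a call, or extends the log of the popped frame if v is an answer. Logs are immutable, so other copies of that frame are unaffected. It then puts the logged answers into `pending` in chronological order. Finally, it applies the logged function to the logged argument, under a handler for Stop that discards its resumption.

Let v₁, …, v_t = v be the history of v. We claim that this computation performs the inner transitions of v₁, …, v_t in order. Pure transitions are deterministic and commute with replacing boxes by proxies, so the claim holds up to the end of v₁. If v_i ends in a callback and i < t, the computation calls a proxy. In constant time, that proxy returns the value with which v_{i+1} begins, on the same inner stack. The claim follows by induction on i.

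During v_t the list `pending` is empty, and there are three possible outcomes.

- If v_t diverges, so does K′.
- If v_t exits, the handler receives the representative of the returned value.
- If v_t ends in a callback, the handler receives the representatives of the callee and its argument. Then K′ pushes the log as the representation of the new frame.

In the last two cases K′ has obtained the next split configuration. By Lem. 2, K′ is equivalent to K. It never invokes a resumption, so it is 0-shot.

**Cost.** Let T = T(K,P). Performing a visit costs O(1 + w), where w is the total weight of its history. This includes reversing the log, since each proper ancestor has positive weight. By Lem. 2, w ≤ T. We count three kinds of transitions.

- There are at most T ordinary transitions, costing O(T) in total.
- There are at most T non-idle visits, since each has positive weight. They cost O(T²) in total.
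- The idle visits fall into at most 2T+1 maximal consecutive groups. The frames popped by one group are adjacent on the stack, so they belong to one block. By Lem. 13 their histories are disjoint, and each has positive weight. Hence each group costs O(T), and all groups together cost O(T²).

This proves the quadratic bound.

If ord(A) ≤ 1, every argument passed to the input is ground. No box ⌈V⌉ is ever created, so there are no callbacks and no answers. Every history is then a single visit of positive weight, and the total cost is O(T). ∎
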